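\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\ena}{E_{n*}}
\newcommand{\ehg}{E_n^{hG}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rank}{rank}

\title{Essential finiteness of the homotopy fixed point spectra $E_n^{hG}$}
\author{Claude}
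\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any closed subgroup of the extended Morava stabilizer group $G_n$, $n\ge2$, and let $d$ be its dimension modulo the center. Let $X$ be a finite spectrum of type $n-1$ with $v_{n-1}$ self-map $\nu$. We prove, at every prime, that $\pi_*(E_n^{hG}\wedge X)$ is essentially of finite rank if and only if $d>0$. In particular this property is generic, which answers a question of Devinatz. The proof determines the order of growth of the homotopy groups of $E_n^{hG}\wedge X/\nu^r$: their mean length is of order $r^{1-d/(n-1)}$ if $d<n-1$, and of order $\log r$ if $d\ge n-1$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$ and an integer $n\ge2$, and write $E_n$ for the Morava $E$--theory of the Honda formal group law $\Gamma$ of height $n$ over $\F_{p^n}$. Thus
\[
\ena=W\F_{p^n}[[u_1,\dots,u_{n-1}]][u^{\pm1}],\qquad |u|=-2,
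\]
with $v_i=u_iu^{1-p^i}$ for $i<n$ and $v_n=u^{1-p^n}$. Put $I_j=(p,u_1,\dots,u_{j-1})$. The group $G_n=S_n\rtimes\mathrm{Gal}$ acts on $E_n$, and each closed subgroup $G$ has a continuous homotopy fixed point spectrum $\ehg$ (Devinatz and Hopkins \cite{DH}). These spectra interpolate between $E_n$ and $L_{K(n)}S^0$, and their homotopy groups can rarely be computed. With coefficients in a finite spectrum of type $n$ the groups are finite. Our purpose is to determine how large they are with coefficients of type $n-1$.

We work in the $\ena$--local category, and call a spectrum \emph{finite} if it lies in the thick subcategory generated by $L_nS^0$. Throughout, $X$ is finite of type $n-1$: $K(i)_*X$ vanishes for $i<n-1$ but not for $i=n-1$. Let $\nu$ be a $v_{n-1}$ self-map of $X$. It has positive degree, and one of its iterates acts on $\ena X$ as a power of $v_{n-1}$ (see Hopkins and Smith \cite{HoS}, Hovey and Strickland \cite{HS}). Write $X(\nu^r)$ for the cofiber of $\nu^r$.

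Devinatz \cite{D1} computed $\pi_*(\ehg\wedge X)$ when $n=2$, $p>2$, $G=W\F_{p^2}^\times\rtimes\mathrm{Gal}$ and $X$ is the Moore spectrum. The answer is not of finite type, but apart from two free summands it is a product of cyclic $v_1$--torsion modules. This led him to the following notion. Let $M$ be a graded $\Z[\nu]$--module, $T$ its $\nu$--power torsion submodule, and $\overline T=\bigcap_j(T+\nu^jM)$ the closure of $T$. Then $M$ is \emph{essentially of finite rank} if $M/\overline T$ is finitely generated over $\Z[\nu]$. (Devinatz assumes that $pM=0$; we do not.) He asked whether, for a given $G$, this property of $\pi_*(\ehg\wedge X)$ is independent of $X$ \cite[Section 4]{D1}. The difficulty is that $M\mapsto M/\overline T$ is not exact, so that no thick subcategory argument is available. In \cite{D2} he established the property for $X$ killed by $p$ and $G$ a procyclic pro--$p$ subgroup of $S_n$ which is infinite modulo the center, and for certain further subgroups when $n=2$ and $p\ge5$.

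The motivation for that work was the conjecture that $\pi_*L_{K(n)}S^0$ is of finite type. A proof of the conjecture, by way of the Fargues--Fontaine curve, has recently been given in a preprint of OpenAI \cite{OAI}; it settles the case $G=G_n$. Finite type is, however, a fragile property. It fails for the subgroup above, and it fails for some invertible $K(2)$--local spectra \cite[Theorem 15.1]{HS}. We show that the weaker property holds in general.

Let $Z=\Z_p^\times$ be the center of $S_n$, and let
\[
d=\dim G/(G\cap Z).
\]
Our main result (Theorem \ref{thm:main}) is that, for all $p$, $n$, $G$ and $X$,
\[
\pi_*(\ehg\wedge X)\text{ \emph{is essentially of finite rank if and only if} }d>0.
\]
This answers Devinatz's question. It is a consequence of a quantitative statement (Theorem \ref{thm:growth}). The groups $\pi_i(\ehg\wedge X(\nu^r))$ are finite and periodic in $i$. As $r\to\infty$, both their mean length and their maximal length lie between positive constant multiples of
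\[
\begin{cases} r^{\,1-d/(n-1)}&\text{if }d<n-1,\\ \log r&\text{if }d\ge n-1.\end{cases}
\]
Thus the order of growth depends on $G$ only through $d$, and a subgroup with $d=n-1$ already has the order of growth of the $K(n)$--local sphere, for which $d=n^2-1$. We also show that finite type never holds when $d<n-1$ (Proposition \ref{prop:notft}), and that at odd primes essential finiteness survives twisting by any invertible spectrum (Corollary \ref{cor:pic}). We do not compute the rank, and we do not treat spectra of type less than $n-1$.

The proof runs as follows. Section \ref{s1} replaces the action of $S_n$ on $\F_{p^n}[[u_{n-1}]]$, to a prescribed precision, by its action on the functions on $\Gamma$. For this we use the Igusa tower (see Gross \cite{Gr}); a related identification at infinite level appears in Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou \cite{BMR}. Section \ref{s2} contains the main estimates. Groups of small dimension are handled by approximate Galois descent. For the others, we let the torsion subgroups of $\Gamma$ act by translation, so that our coefficients become modules over the dual formal group $\Gamma^\vee$. A blow-up cuts $\Gamma^\vee$ into one disc and many annuli, and each annulus is nearly acyclic, because a small subgroup acts there through a character which is far from trivial. The passage to a small subgroup at each scale is borrowed from the Tate--Sen method (see Tate \cite{Ta}, Cherbonnier and Colmez \cite{CC}), and translation operators are used in a different way in \cite{OAI}. Sections \ref{s3} and \ref{s4} return to $E_n$, and Section \ref{s5} obtains finite rank by playing growth against periodicity. We use no result of \cite{BMR}, \cite{D2} or \cite{OAI}.

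\section{The stabilizer group and the Igusa tower}\label{s1}

Put $h=n-1$, $q=p^n$, $\F=\F_q$, and
\[
\gamma=\min(1,d/h),\qquad f(r)=\sum_{j=1}^rj^{-\gamma}.
\]
Let $\OO=\operatorname{End}(\Gamma)$, so that $S_n=\OO^\times$ and $[p](y)=y^q$. If $a\in p^l\OO\setminus p^{l+1}\OO$, then
\begin{equation}\label{eq:ord}
q^l\le\operatorname{ord}a(y)<q^{l+1},
\end{equation}
and this order depends only on $a$ modulo $p^{l+1}$. Since $y-_\Gamma y'$ is a unit multiple of $y-y'$, the series $a(y)-a'(y)$ and $(a-a')(y)$ have the same order. We let $S_n$ act on $\F[[y]]$ by $g\cdot y=g^{-1}(y)$.

Let $\fg\subset\OO[1/p]$ be the Lie algebra of $G$. For large $k$ we have $G\cap(1+p^k\OO)=\exp(\fg\cap p^k\OO)$. Set
\[
\fh=\fg+\Q_p,\qquad \delta=\dim\fh=d+1,\qquad \fa=\fh\cap\OO,
\]
and write $Z(k)=1+p^k\Z_p$ and, for $k\ge2$, $H(k)=\exp(p^k\fa)$. The $H(k)$ are uniform pro--$p$ groups (see Dixon, du Sautoy, Mann and Segal \cite[Chapter 9]{DDMS}), with $H(k)=H(2)\cap(1+p^k\OO)$ and $[H(k):H(k+1)]=p^\delta$.

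All group cohomology is continuous. If $U$ is uniform, then by Lazard's theorem $H^*(U,\F_p)$ is the exterior algebra on $H^1$, and $\F_p$ has a finite free resolution of length $\dim U$ (see Symonds and Weigel \cite{SW}). In particular $\len H^*(U,M)\le2^{\dim U}\len M$ for a finite $p$--primary module $M$. If $U$ is open and normal in $G$, the Hochschild--Serre spectral sequence gives constants $C_s$, independent of $M$, with
\begin{equation}\label{eq:HS}
\len H^s(G,M)\le C_s\sum_{j\le s}\len H^j(U,M).
\end{equation}

Write $x=u_{n-1}$ and $R=(E_n)_0/I_{n-1}=\F[[x]]$, and let $F$ be the universal deformation of $\Gamma$, reduced to $R$. Each $g\in S_n$ acts on $R$ and comes with an isomorphism $\psi_g\colon F\to g_*F$ which reduces to $g^{-1}$ modulo $x$. For $z\in Z$ the action on $R$ is trivial and $\psi_z=[z^{-1}]_F$.

\begin{lem}\label{lem:tower}
For each $m\ge1$ there is a totally ramified Galois extension $R_m=\F[[y]]$ of $R$, with an action of $S_n$ extending that on $R$, such that:
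\begin{enumerate}
\item[(i)] The action of $Z$ identifies the Galois group with $Z/Z(m)$.
\item[(ii)] For $1\le N\le m$, the fixed ring of $Z(N)$ is isomorphic to $R_N$, and $x^{p^{hN}}$ lies in the image of the trace $R_N\to R$.
\item[(iii)] If $n\mid m$, then $R_m/x^{p^{hm}}=\F[y]/(y^{(1-1/p)q^m})$, with the action $g\cdot y=g^{-1}(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $[p]_F(y)=\pi(y^{p^h})$, where $\pi(y)=xy+_Fy^p$. Let $F_i$ and $\pi_i$ be obtained from $F$ and $\pi$ by raising all coefficients to the power $p^{hi}$. Then $\pi_i\colon F_{i+1}\to F_i$ is a homomorphism of Weierstrass degree $p$, its derivative is a unit multiple of $x^{p^{hi}}$, and
\[
[p^i]_{F_m}(y)=\bigl(\pi_{m-i}\circ\dots\circ\pi_{m-1}(y)\bigr)^{p^{hi}}\qquad(i\le m).
\]
So the $p^m$--torsion points of $F_m$, over an algebraic closure of $\F((x))$, form a cyclic group of order $p^m$. Its generators are the roots, all simple, of
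\[
\Phi_m=(\pi_0\circ\dots\circ\pi_{m-1})/(\pi_1\circ\dots\circ\pi_{m-1}).
\]
This series has constant term $x$ and Weierstrass degree $(p-1)p^{m-1}$. Hence $R_m=R[[y]]/(\Phi_m)$ is totally ramified with uniformizer $y$, and the conjugates of $y$ are the $[z]_{F_m}(y)$, $z\in Z/Z(m)$.

Let $g$ send $y$ to $\psi_{g,m}(y)$, where $\psi_{g,m}\colon F_m\to g_*F_m$ is obtained from $\psi_g$ by raising coefficients to the power $p^{hm}$. An isomorphism preserves the points of exact order $p^m$, so this defines an action on $R_m$. Part (i) follows.

The element $\pi_N\circ\dots\circ\pi_{m-1}(y)$ is a root of $\Phi_N$ fixed by $Z(N)$, so it generates the fixed ring. The different of $R_N/R$ is generated by $\Phi_N'$. This divides the derivative of $\pi_0\circ\dots\circ\pi_{N-1}$, and therefore divides $x^{p^{hN}}$. Since the trace maps the inverse different onto $R$, we get (ii). Finally, if $n\mid m$, then $F_m\equiv\Gamma$ and $\psi_{g,m}\equiv g^{-1}$ modulo $x^{p^{hm}}$, which gives (iii).
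\end{proof}

For $c\ge1$ and $j\ge0$, define the finite ring
\[
V_j=\F[[t,w_1,\dots,w_j]]\Big/\Bigl(t^{(1-1/p)q^c},\ \prod_{a=0}^{p^c-1}\bigl(w_i-[a]_\Gamma(t)\bigr)\ (1\le i\le j)\Bigr),
\]
and let $g\in S_n$ act on each variable by $g^{-1}$. What matters in the next lemma is that $V_j$ does not depend on $m$.

\begin{lem}\label{lem:amitsur}
Suppose that $n\mid m$ and $N=m-c\ge1$. Modulo $x^{p^{hm}}$, the $(j+1)$--fold tensor power of $R_m$ over $R_N$ is equivariantly isomorphic to $V_j\otimes_{\F[[t]]}\F[[y]]$, where $t=y^{q^N}$.
\end{lem}

\begin{proof}
We have $R_m=R_N[y]$, and the conjugates of $y$ over $R_N$ are $[1+p^Na]_{F_m}(y)$, $0\le a<p^c$. Let $y,y_1,\dots,y_j$ be the copies of $y$ in the tensor power, and put $w_i=y_i-_{F_m}y$. The tensor power is the quotient of $R_m[[w_1,\dots,w_j]]$ by the elements $\prod_a(w_i-[p^Na]_{F_m}(y))$, and $g$ sends $w_i$ to $\psi_{g,m}(w_i)$. Now reduce modulo $x^{p^{hm}}$ as in Lemma \ref{lem:tower}(iii).
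\end{proof}

Let $J_j$ denote the invariant ideal $(I_{n-1},x^j)$ of $\ena$. Since $v_{n-1}$ is invariant modulo $I_{n-1}$, any $g\in1+p\OO$ satisfies
\begin{equation}\label{eq:u}
g(u)/u=\bigl(g(x)/x\bigr)^{1/(p^h-1)}
\end{equation}
in the pro--$p$ group $1+xR$.

\begin{lem}\label{lem:unit}
The ring $\ena/J_j$ contains a $G$--invariant homogeneous unit of positive degree $O(j^\gamma)$.
\end{lem}

\begin{proof}
If $\gamma=1$, take $v_n^{p^i}$ with $i$ minimal such that $p^i\ge j$. Otherwise, let $m$ be the least multiple of $n$ with $p^{hm}>j$. By Lemma \ref{lem:tower}(iii), $1+p^m\OO$ acts trivially on $R_m/x^{p^{hm}}$, and so on its subring $R/x^{p^{hm}}$. By \eqref{eq:u} it fixes $u$ modulo $J_j$. Hence $U=Z\cdot(1+p^m\OO)$ fixes $u^{1-p}$ modulo $J_j$. The index $[G:G\cap U]$ is $O(p^{dm})=O(j^{d/h})$, and we take the norm of $u^{1-p}$ from $G\cap U$ to $G$.
\end{proof}

\section{Cohomology of functions on the Honda formal group}\label{s2}

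In this section $\eta$ is a negative power of $p$, and $H=H(k_1)$, where $k_1\ge\max(2,h)$ and $\eta q^{k_1}\ge1$. For an integer $c$ with $\eta q^c\ge1$, put
\[
b=q^c,\qquad\Lambda=\F[t]/(t^b),\qquad\theta=t^{\eta b},\qquad P_N=\F[t^{1/q^N}]/(t^b).
\]
The group $S_n$ acts on $P_N$ by $g\cdot y=g^{-1}(y)$, where $y=t^{1/q^N}$, compatibly with the inclusions $\Lambda=P_0\subset P_1\subset\cdots$. The element $\theta$ is $H$--invariant. As $P_N$ is the ring of functions on $\Gamma[p^{N+c}]$, the group $H(N+c)$ acts trivially on it.

Let $V$ be a finite $\Lambda$--module with a continuous semilinear action of $H$, and put $M_N=V\otimes_\Lambda P_N$. We shall bound the part of $H^*(H,M_N)$ which survives multiplication by a fixed power of $\theta$, as $N\to\infty$ with all other data fixed.

\begin{prop}\label{prop:small}
If $\delta<n$ and $\eta p^c\ge q$, then $\dim\theta^2H^*(H,M_N)=O(p^{(n-\delta)N})$.
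\end{prop}

\begin{proof}
Let $N\ge k_1$, and write $m=N+c$, $U=H(N)$ and $P=P_N$. Let $H$ act on $\Map(H/U,P)$ by $(g\varphi)(g')=g\varphi(g^{-1}g')$. Each $\beta\in P^U$ gives an invariant function $\varphi_\beta\colon g\mapsto g\beta$. The $P$--span $S$ of these functions is an $H$--stable subalgebra.

The polynomial $\Psi(Y)=\prod_{z\in U/H(m)}(Y-z\cdot y)$ has coefficients in $P^U$. So for $g_0\in H$, the function $g\mapsto(g\Psi)(g_0\cdot y)$ belongs to $S$, and it vanishes on $g_0U$. Multiply these functions over representatives $g_0$ of the nontrivial cosets. The product is supported on the trivial coset. By \eqref{eq:ord}, its value there has $y$--adic order
\[
\sum_{g\in(H\setminus U)/H(m)}\operatorname{ord}(g\cdot y-y)\ \le\ \sum_{l<N}p^{\delta(m-l)}q^{l+1}\ \le\ q^{m+1}p^{-c}\ \le\ \eta q^m,
\]
and so divides $\theta$. Translating by $H$, we find that $S\supset\theta\Map(H/U,P)$.

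The ring $P$ is a quotient of a discrete valuation ring, so by Nakayama's lemma $S$ is generated by $[H:U]$ of the $\varphi_\beta$. They define an equivariant $P$--linear map $P^{[H:U]}\to\Map(H/U,P)$, whose Smith normal form has diagonal entries dividing $\theta$. Hence the kernel and cokernel of $M_N^{[H:U]}\to\Map(H/U,M_N)$ are killed by $\theta$. By Shapiro's lemma we obtain a map $H^*(H,M_N)^{[H:U]}\to H^*(U,M_N)$ whose kernel is killed by $\theta^2$. Therefore
\[
p^{\delta(N-k_1)}\dim\theta^2H^*(H,M_N)\le\dim H^*(U,M_N)\le2^\delta q^N\dim V.\qedhere
\]
\end{proof}

The case $\delta\ge n$ requires three lemmas. Let $A_N$ be the linear dual of $\F[w]/(w^{q^N})$, with the convolution product; it is the ring of functions on the Cartier dual of $\Gamma[p^N]$. Let $D_i$ be the basis dual to the $w^i$. The algebra $A_N$ acts $\Lambda$--linearly on $P_N$ by
\[
\varphi(y+_\Gamma w)=\sum_i(D_i\varphi)(y)\,w^i,
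\]
compatibly with the actions of $H$ on $A_N$ and $P_N$. Multiplication by $p$ induces surjections $A_{N+1}\to A_N$. Let $A$ be the inverse limit, $\fm$ its maximal ideal, and $\fb_N$ the kernel of $A\to A_N$. The inclusions $P_N\subset P_{N+1}$ are $A$--linear.

\begin{lem}\label{lem:cartier}
\begin{enumerate}
\item[(i)] $A=\F[[\xi_1,\dots,\xi_h]]$ and $\fb_{hl}=(\xi_1^{q^l},\dots,\xi_h^{q^l})$. The group $1+p^N\OO$ acts trivially on $A_N$.
\item[(ii)] For $j\le N$, the $D_i$ with $i<q^j$ span a subalgebra $B_j\subset A_N$, equivariantly isomorphic to $A_j$, over which $A_N$ is free. Its augmentation ideal generates $\fb_{N-j}A_N$.
\item[(iii)] $P_N$ is free of rank one over $\Lambda\otimes A_N$. For $k\le N$ there is an $H$--equivariant $\Lambda\otimes A$--linear isomorphism $P_N/\fb_kP_N\cong P_k$.
\item[(iv)] If $k>c$ and $a\in\fa$, then $\exp(-p^ka)$ acts on $P_k$ as
\[
\chi_a=\sum_{i<b}a(t)^iD_i\in\Lambda\otimes B_c.
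\]
\end{enumerate}
\end{lem}

\begin{proof}
The dual $\Gamma^\vee$ of $\Gamma$ is a connected $p$--divisible group of dimension $h$, with ring of functions $A$ (Tate \cite[Section 2]{Ta}). The $n$th power of the Frobenius of $\Gamma$ is $p$, so the $n$th power of its Verschiebung is $p^h$. Dually, the $q$--power Frobenius of $\Gamma^\vee$ is multiplication by $p^h$. This gives (i). Part (ii) is the Cartier dual of the exact sequence $0\to\Gamma[p^j]\to\Gamma[p^N]\to\Gamma[p^{N-j}]\to0$.

The ring $A_N$ is a complete intersection, so its linear dual $P_N/t$ is a cyclic module. Nakayama's lemma and a count of dimensions give the first claim in (iii). In particular $P_N$ is free over $B_{N-k}$. A generator of the socle of $B_{N-k}$ is $H$--invariant, since $H$ is pro--$p$. Multiplication by it identifies $P_N/\fb_kP_N$ with the submodule annihilated by $\fb_k$. This submodule contains $P_k$ and has the same dimension.

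For (iv), note that $\exp(p^ka)\equiv1+p^ka$ modulo $p^{k+c}$. So $\exp(-p^ka)$ sends the generator $y$ of $P_k$ to $y+_\Gamma a(t)$.
\end{proof}

The hypothesis $\delta\ge n$ enters only in the following lemma.

\begin{lem}\label{lem:interp}
Suppose that $\delta\ge n$, and let $j\ge1$. If $c$ is sufficiently large in terms of $j$ and $\eta$, then the ideal of $\Lambda\otimes B_c$ generated by the $\chi_a-1$, $a\in\fa$, contains $\theta D_i$ for $0<i<q^j$.
\end{lem}

\begin{proof}
Choose $l_1$ with $q^{j-l_1}\le\eta$, and suppose that $l=c-l_1$ is at least $2q^{l_1}$. Let $\fa'$ be a direct summand of rank $n$ of the $\Z_p$--module $\fa$; it is also a summand of $\OO$. Let $a$ run over a set of $q^l$ representatives for $\fa'/p^l\fa'$ which includes $0$, and put $z_a=a(t)\in\F[[t]]$. By \eqref{eq:ord},
\[
\Delta=\sum_{a\ne0}\operatorname{ord}z_a\ \ge\ \sum_{i=0}^{l-1}(q^{l-i}-q^{l-i-1})q^i\ \ge\ lq^l/2\ \ge\ b.
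\]
Let $v$ be the Gauss valuation on $\F((t))[w]$ with $v(t)=1$ and $v(w)=q^l$. Then $v(w-z_a)=\operatorname{ord}z_a<q^l$ for $a\neq0$, so $\Phi=\prod_a(w-z_a)$ has $v(\Phi)=\Delta+q^l$. Consider the Lagrange polynomials
\[
L_a=\prod_{a'\ne a}\frac{w-z_{a'}}{z_a-z_{a'}}.
\]
The numerator has valuation at least $\Delta$. The denominator has valuation exactly $\Delta$, because $a-a'$ runs over the nonzero classes of $\fa'/p^l\fa'$. Thus $v(L_a)\ge0$.

Any $\varphi\in\F[w]$ can be written as $\sum_a\varphi(z_a)L_a+\Phi\varphi_1$ with $\varphi_1\in\F[[t]][w]$. Take the coefficient of $w^i$ and multiply by $t^{iq^l}$. We get
\[
t^{iq^l}D_i(\varphi)\equiv\sum_a\mu_a\varphi(z_a)\pmod{t^\Delta},
\]
where the $\mu_a\in\F[[t]]$ do not depend on $\varphi$. That is, $t^{iq^l}D_i=\sum\mu_a\chi_a$ in $\Lambda\otimes B_c$. If $i>0$, evaluation at $\varphi=1$ shows that $\sum\mu_a=0$ in $\Lambda$, so that $t^{iq^l}D_i=\sum\mu_a(\chi_a-1)$. Finally, $iq^l\le\eta b$ when $i<q^j$.
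\end{proof}

We now construct the annuli. Write $\fm$ also for the ideal $(\xi_1,\dots,\xi_h)$ of $\F[t,\xi]$. For $e\ge1$, put
\[
\widetilde C_e=\F[t,\xi][\fm^{q^e}/t],\qquad C_e=\widetilde C_e/(t^b),\qquad k(e)=h(e+c+1).
\]
Note that $\fb_{k(e)}\subset\fm^{bq^e+1}$ and $\fm^{bq^e}C_e=0$.

\begin{lem}\label{lem:annuli}
Let $1\le e_0<e_1$, with $k(e_0)\ge k_1$. There is an $H$--equivariant exact sequence of $\Lambda\otimes A$--modules, all flat over $\Lambda$,
\[
0\to C_{e_1}\to C_{e_0}\oplus Q^0\to Q^1\to\dots\to Q^{2h-1}\to0,
\]
in which $C_{e_1}\to C_{e_0}$ is the natural map. Each $Q^j$ is a finite sum of $\Lambda\otimes A$--algebras $Q$ with $H$--action, and for each such $Q$ there is an $e$ with $e_0<e\le e_1$ such that
\begin{enumerate}
\item[(i)] $\fb_{k(e)}Q=0$, and $H(k(e))$ acts trivially on $Q$;
\item[(ii)] $\xi_i^{q^{e-1}}$ divides $t$ in $Q$, for some $i$.
\end{enumerate}
Property (i) also holds for $C_e$, $e\ge e_0$.
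\end{lem}

\begin{proof}
Let $Y$ be the blow-up of $\operatorname{Spec}\widetilde C_{e_1}$ along the product of the ideals $(t,\fm^{q^e})$, $e_0\le e<e_1$. At a point of $Y$, consider the least $e\ge e_0$ for which $t$ generates $(t,\fm^{q^e})$. If $e>e_0$, then some $\xi_i^{q^{e-1}}$ generates $(t,\fm^{q^{e-1}})$ there. So $Y$ is covered by $\operatorname{Spec}\widetilde C_{e_0}$, to which we assign level $e_0$, and by the charts of level $e$
\[
U_{e,i}=\operatorname{Spec}\F\bigl[\xi_i,\ \xi_1/\xi_i,\dots,\xi_h/\xi_i,\ t/\xi_i^{q^{e-1}},\ \xi_i^{q^e}/t\bigr]\qquad(e_0<e\le e_1,\ 1\le i\le h).
\]
These are normal toric varieties. Indeed, $\widetilde C_e$ is spanned by the monomials $t^j\xi^\alpha$ with $\alpha\ge0$ and $jq^e+|\alpha|\ge0$, and $U_{e,i}$ is the product of an affine space with a surface $ww'=\xi_i^{q^e-q^{e-1}}$. For a proper birational toric morphism of normal toric varieties, the direct image of the structure sheaf is the structure sheaf and the higher direct images vanish (Danilov \cite[Section 8.5]{Da}). Hence the alternating \v Cech complex of our cover is a resolution of $\widetilde C_{e_1}$. Its terms have no $t$--torsion, so its reduction modulo $t^b$ is a resolution of $C_{e_1}$ by flat $\Lambda$--modules.

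On the intersection of charts of levels $e$ and $e'\ge e+2$ we have $t\in\fm^{q^{e+1}}\subset(t^q)$, so $t$ is invertible there. Modulo $t^b$, therefore, at most $2h$ charts meet. Every intersection of charts, except $\operatorname{Spec}\widetilde C_{e_0}$ itself, lies in some $U_{e,i}$ and so satisfies (ii).

Since $t$ and the $\xi_i$ are nilpotent modulo $t^b$, we may replace $\F[t,\xi]$ by $\F[[t,\xi]]$. The group $H$ acts on this ring and preserves $(t)$ and $\fm$, so it acts on the blow-up. As $k_1\ge h$, we have $g\xi_i\in\xi_i+\fm^2$ for $g\in H$. Thus $g\xi_i/\xi_i$ is a unit along the locus $t=0$ of $U_{e,i}$, and each chart is $H$--stable modulo $t^b$. On a chart of level $e$ we have $\fm^{bq^e}\subset(t^b)$. If $g\in H(k(e))$, then $gt/t\equiv1$ modulo $t^b$ and $g\xi_j-\xi_j\in\fm^{bq^e+1}$ for all $j$, so $g$ fixes the generators of the chart modulo $t^b$. The same applies to $\widetilde C_e$. This proves (i).
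\end{proof}

The length of this resolution is independent of the number of annuli. This is what makes the exponent in the next statement independent of $N$.

\begin{prop}\label{prop:large}
Suppose that $\delta\ge n$ and that $c$ is sufficiently large in terms of $\eta$. Then, for every $V$, the dimension of $\theta^{4h(\delta+1)^3}H^*(H,M_N)$ is bounded as $N$ runs over the multiples of $h$.
\end{prop}

\begin{proof}
Choose $l$ with $q^{2-l}\le\eta$, and take $c$ as in Lemma \ref{lem:interp} for $j=hl$. Choose $e_0\ge1$ such that $H(k(e_0))$ lies in $H$ and acts trivially on $V$. Put $e_1=N/h+1$; we may assume that $e_1>e_0$. Then $\fm^{q^{e_1}}\subset\fb_N$. Put $N'=k(e_1)=N+h(c+2)$ and $B=B_{h(c+2)}\subset A_{N'}$. The dimension of $B$ does not depend on $N$.

Let $Q$ be a $\Lambda\otimes A_{N'}$--module with a compatible discrete action of $H$. Form the bar complex of the $B$--modules $Q\otimes_{\Lambda\otimes A_{N'}}M_{N'}$ and $\F$. This is a complex of discrete $H$--modules whose term in homological degree $j$ is
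\[
W_j(Q)=(Q\otimes_{\Lambda\otimes A_{N'}}M_{N'})\otimes B^{\otimes j}.
\]
Let $\cH^*(Q)$ be its hypercohomology, computed with a finite free resolution for $H$. Then $\cH^s(Q)$ has a filtration whose quotients are subquotients of the groups $H^{s+j}(H,W_j(Q))$, $0\le s+j\le\delta$. By Lemma \ref{lem:cartier}(iii), $W_0(Q)\cong Q\otimes_\Lambda V$, naturally in $Q$, once the action of $H$ is forgotten. So $\cH^*$ takes short exact sequences of $\Lambda$--flat modules to long exact sequences.

\emph{Step 1. If $Q$ is one of the summands of the $Q^j$ in Lemma \ref{lem:annuli}, then $\theta^{2(\delta+1)^3}$ kills $\cH^*(Q)$.}

Let $k=k(e)$ and $W=W_j(Q)$. By Lemma \ref{lem:cartier}(iii),
\[
W=Q\otimes_{\Lambda\otimes A_k}(V\otimes_\Lambda P_k)\otimes B^{\otimes j}.
\]
The group $H(k)$ acts trivially on $Q$, $V$ and $B$. By Lemma \ref{lem:cartier}(iv), it therefore acts on the $Q$--module $W$ by the scalars $\chi_a\in Q$, and $H(k+c)$ acts trivially. Conjugation by $H(k)$ is trivial on $H(k+c)/H(k+c+1)$, and hence on $H^*(H(k+c),\F)$. So $H(k)$ acts on
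\[
H^*(H(k+c),W)=H^*(H(k+c),\F)\otimes W
\]
by the same scalars. The group $H(k)/H(k+c)$ is abelian, and central elements act trivially on cohomology. Hence each $\chi_a-1$ kills the $Q$--module
\begin{equation}\label{eq:E2}
H^*\bigl(H(k)/H(k+c),\,H^*(H(k+c),W)\bigr).
\end{equation}
By Lemmas \ref{lem:interp} and \ref{lem:cartier}, the ideal of $Q$ generated by the $\chi_a-1$ contains $\theta\fb_{k-hl}$, and so contains $\theta\xi_i^{q^{e+c+1-l}}$. By Lemma \ref{lem:annuli}(ii), this power of $\xi_i$ divides $t^{q^{c+2-l}}$, which divides $\theta$. Thus $\theta^2$ kills \eqref{eq:E2}.

The Hochschild--Serre spectral sequences for $H(k+c)\subset H(k)$ and for $H(k)\subset H$ each have $\delta+1$ rows. So $\theta^{2(\delta+1)^2}$ kills $H^*(H,W)$, and Step 1 follows. Using the resolution of Lemma \ref{lem:annuli}, we conclude that
\begin{equation}\label{eq:ker}
\theta^{4h(\delta+1)^3}\cdot\ker\bigl(\cH^s(C_{e_1})\to\cH^s(C_{e_0})\bigr)=0.
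\end{equation}

\emph{Step 2. $H^s(H,M_N)=\cH^s(\Lambda\otimes A_{N'})$, and this group injects into $\cH^s(C_{e_1})$.}

By Lemma \ref{lem:cartier}, $M_{N'}$ is free over $B$ and $M_{N'}\otimes_B\F=M_N$. This gives the equality. The quotient of $C_{e_1}$ by the ideal generated by $\fm^{q^{e_1}}/t$ is $\Lambda\otimes A/\fm^{q^{e_1}}$, so there are equivariant algebra maps
\[
\Lambda\otimes A_{N'}\to C_{e_1}\to\Lambda\otimes A_N.
\]
The zeroth homology of the complex $W_\bullet(\Lambda\otimes A_N)$ is $M_N$. The resulting map $\cH^s(C_{e_1})\to H^s(H,M_N)$ is a retraction.

\emph{Step 3.} The map $\Lambda\otimes A_{N'}\to C_{e_0}$ factors through $Q=\Lambda\otimes A/\fm^{bq^{e_0}}$. The dimension of $W_j(Q)$ is finite and independent of $N$, so $\dim\cH^s(Q)$ is bounded. Hence the kernel of $H^s(H,M_N)\to\cH^s(C_{e_0})$ has bounded codimension. By Step 2 and \eqref{eq:ker}, this kernel is killed by $\theta^{4h(\delta+1)^3}$.
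\end{proof}

\section{Estimates for the Bockstein spectral sequence}\label{s3}

Let $\fh'\subset\fh$ be the subalgebra of elements of reduced trace zero, so that $\fh=\fh'\oplus\Q_p$. We first carry the results of Section \ref{s2} down the Igusa tower.

\begin{prop}\label{prop:transfer}
There are a negative power $\eta$ of $p$, a positive integer $C$ with $C\eta\le1/2$, and a group $H'=\exp(\fh'\cap p^{k_0}\OO)$, $k_0\ge2$, with the following properties. Every $g\in H'$ satisfies $g(x)/x\equiv1$ modulo $x^{1/\eta}$, and
\[
\dim x^{C\eta r}H^*(H',R/x^r)=O(r^{1-\gamma})
\]
for $r=p^{hm}$, as $m$ runs over the large multiples of $nh$.
\end{prop}

\begin{proof}
For the moment let $\eta$ be arbitrary. The congruence holds for large $k_0$, by continuity. Let $\Pi=H'\times Z\subset S_n$. We apply Section \ref{s2} with $\eta/p$ in place of $\eta$, taking $k_1$ so large that $H\subset\Pi$, and taking for $c$ a sufficiently large multiple of $h$; in particular $p^{-hc}\le\eta$. Put $N=m-c$ and $\vartheta=x^{\eta r}$. Then $\vartheta$ is $\Pi$--invariant modulo $x^r$.

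Call a sequence of $\F[\vartheta]$--modules $L_m$ \emph{$C$--small} if $\dim\vartheta^CL_m=O(r^{1-\gamma})$. This property passes to subquotients and to sums of a fixed number of copies. An extension of a $C$--small sequence by a $C'$--small one is $(C+C')$--small. Below, \emph{small} means $C$--small for some $C$ which depends only on $n$; the constant implicit in $O$ may depend on everything except $m$. We consider only degrees $s\le n^2$.

We have $p^{N\max(0,n-\delta)}\le r^{1-\gamma}$. In $R_m/x^r$, the element $\theta=t^{\eta b/p}$ divides $\vartheta$, say $\vartheta=\theta\beta$. Since $\theta$ and $\vartheta$ are $H$--invariant, $\theta$ kills $g\beta-\beta$ for $g\in H$. So $\vartheta\beta$ is invariant, and $\vartheta^2$ is an invariant multiple of $\theta$. Propositions \ref{prop:small} and \ref{prop:large} now show that $H^s(H,V_j\otimes_\Lambda P_N)$ is small for each $j$.

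By faithfully flat descent and Lemma \ref{lem:amitsur}, there is an equivariant $R$--linear resolution
\[
0\to R_N/x^r\to V_0\otimes_\Lambda P_N\to V_1\otimes_\Lambda P_N\to\cdots.
\]
Hence $H^s(H,R_N/x^r)$ is small. Since $H$ is normal in $\Pi$, of finite index independent of $m$, so is $H^s(\Pi,R_N/x^r)$. The central subgroup $Z(N)\cong\Z_p$ acts trivially on $R_N$. Writing $\Delta=Z/Z(N)$, we thus have exact sequences
\[
H^{s-2}(H'\times\Delta,R_N/x^r)\to H^s(H'\times\Delta,R_N/x^r)\to H^s(\Pi,R_N/x^r).
\]
By induction on $s$, the middle term is small.

By Lemma \ref{lem:tower}(ii), $\vartheta$ is a trace from $R_N$ to $R$. It therefore kills the higher cohomology of $\Delta$ with coefficients in any semilinear $R_N$--module. In particular it kills the cokernel of the injection $R/x^r\to(R_N/x^r)^\Delta$, which embeds in $H^1(\Delta,R_N)$. By the Hochschild--Serre spectral sequence, $\vartheta^{s+1}$ kills the kernel of
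\[
H^s(H',R/x^r)\to H^s(H'\times\Delta,R_N/x^r).
\]
So $H^*(H',R/x^r)$ is $C$--small for some $C$ which depends only on $n$. We may therefore choose $\eta\le1/(2C)$ at the outset.
\end{proof}

\begin{thm}\label{thm:alg}
For each $s$ there is a constant $C_s$ such that
\[
\len H^s\bigl(G,(\ena/J_r)_i\bigr)\le C_sf(r)
\]
for all $i\in\Z$ and $r\ge1$.
\end{thm}

\begin{proof}
Take $\eta$, $C$ and $H'$ as in Proposition \ref{prop:transfer}, and write $\HH(a,a')=H^*(H',x^aR/x^{a'}R)$. Let
\[
\epsilon_l(j)=\rank\bigl(\HH(j,j+l)\to\HH(j-l+1,j+1)\bigr).
\]
This is the dimension, in filtration $j$, of the $l$th page of the $x$--Bockstein spectral sequence. It is at most $2^d$, and it does not increase with $l$.

Filter $\HH(a,a')$ by the images of the $\HH(j,a')$. The $j$th quotient is the image of $\HH(j,a')\to\HH(a,j+1)$, so
\begin{equation}\label{eq:upper}
\dim\HH(a,a')\le\sum_{a\le j<a'}\epsilon_{\min(j-a+1,\,a'-j)}(j).
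\end{equation}
Similarly, for $0\le a<r$, filter the image of $\HH(a,a+r)$ in $\HH(0,r)$ by the images of the $\HH(j,a+r)$. The $j$th quotient maps onto the image of $\HH(j,a+r)\to\HH(0,j+1)$, and the map defining $\epsilon_r(j)$ factors through this last map. So
\begin{equation}\label{eq:lower}
\sum_{a\le j<r}\epsilon_r(j)\le\rank\bigl(\HH(a,a+r)\to\HH(0,r)\bigr).
\end{equation}

Let $r$ be as in Proposition \ref{prop:transfer}, and take $a=C\eta r\le r/2$. For $g\in H'$ we have $g(x^{\eta r})/x^{\eta r}\equiv1$ modulo $x^r$. It follows that $\epsilon_r(j)$ has period $\eta r$ in $j$, and that the right side of \eqref{eq:lower} equals $\dim x^a\HH(0,r)$. Hence the sum of $\epsilon_r(j)$ over any $r$ consecutive values of $j$ is $O(r^{1-\gamma})$. These values of $r$ form a geometric progression, so by monotonicity the same estimate holds for all $r\ge1$. Now group the terms of \eqref{eq:upper} according to the interval $[2^l,2^{l+1})$ which contains the subscript of $\epsilon$. We obtain, uniformly in $a\in\Z$,
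\begin{equation}\label{eq:Hprime}
\dim H^*(H',x^aR/x^{a+r}R)=O\Bigl(\sum_{2^l\le r}2^{l(1-\gamma)}\Bigr)=O(f(r)).
\end{equation}

As $Z$ acts trivially on $R$, the estimate \eqref{eq:Hprime} also holds for the pro--$p$ group $H'\times Z(2)$. It passes to any open subgroup by Shapiro's lemma, because the coinduced module is filtered by copies of the original one. Let $U=G\cap(1+p^k\OO)$ with $k$ large. If $\Q_p\subset\fg$, then $U$ is open in $H'\times Z(2)$. Otherwise $U\times Z(2)$ is open in $H'\times Z(2)$. In either case the estimate holds for $U$.

Finally, by \eqref{eq:u}, the $U$--module $u^i(R/x^r)$ is isomorphic to $x^aR/x^{a+r}R$ whenever the integer $a$ is sufficiently close to $i/(p^h-1)$ in $\Z_p$. The theorem now follows from \eqref{eq:HS}.
\end{proof}

\section{Growth of $\pi_*(\ehg\wedge X(\nu^r))$}\label{s4}

For $W$ finite, the $K(n)$--local $E_n$--Adams spectral sequence of $\ehg\wedge W$ has the form
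\begin{equation}\label{eq:ss}
H^s(G,\ena W)\Rightarrow\pi_*(\ehg\wedge W)
\end{equation}
(see \cite{DH}), and it is multiplicative when $W$ is a ring spectrum. By a theorem of Hopkins and Ravenel, $L_{K(n)}S^0\to E_n$ is descendable (see Mathew \cite[Proposition 10.10]{Ma}). Hence there is an integer $s_0$, \emph{independent of $W$}, such that \eqref{eq:ss} collapses at $E_{s_0+1}$ and the abutment vanishes in filtration $s_0$.

Write $M=\pi_*(\ehg\wedge X)$ and $M(r)=\pi_*(\ehg\wedge X(\nu^r))$. Each $M(r)$ is finite in every degree, and $M=\varprojlim M(r)$ (see \cite[Proposition 4.1 and Lemma 4.2]{D1}). In particular $\bigcap_j\nu^jM=0$.

\begin{prop}\label{prop:upper}
$\len M(r)_i=O(f(r))$, uniformly in $i$.
\end{prop}

\begin{proof}
Suppose that $\nu^e$ acts on $\ena X$ as $v_{n-1}^a$. For each fixed $r$, the groups $\ena X(\nu^r)$ have bounded length in each degree, and so by \eqref{eq:HS} and \eqref{eq:ss} do the groups $M(r)$. We may therefore assume that $r=er'$. Put $v=v_{n-1}^{ar'}$.

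By the Landweber filtration theorem (Hovey and Strickland \cite[Theorem D]{HS2}), $\ena X$ has a finite filtration by invariant submodules whose quotients $L$ are suspensions of modules $\ena/I_j$. Since $X$ has type $n-1$, only $j=n-1$ and $j=n$ occur. So in each degree the kernel of $v$, on $\ena X$ or on its quotient by a step of the filtration, has length bounded independently of $r$. By the snake lemma, the cokernel of $v$ on $\ena X$ is filtered by quotients of the modules $L/vL$ by submodules of bounded length in each degree. Each $L/vL$ is a suspension of $\ena/J_{ar'}$ or of $\ena/J_1$. Since $\ena X(\nu^r)$ is an extension of the kernel by the cokernel, Theorem \ref{thm:alg} bounds each group on the $s$--line of \eqref{eq:ss} by $O(f(r))$. Only the lines $s<s_0$ contribute.
\end{proof}

The next lemma adapts the argument of Hopkins and Smith \cite{HoS}, keeping track of degrees.

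\begin{lem}\label{lem:period}
For each $a\ge1$ there is a constant $C$ with the following property. If $W$ is finite, $p^a\cdot\mathrm{id}_W=0$ and $J_j^a\ena W=0$, then the ring $\pi_*(\ehg\wedge DW\wedge W)$ contains a central unit whose degree is even and lies in $[j^\gamma,Cj^\gamma]$.
\end{lem}

\begin{proof}
Since $\ena$ has graded global dimension $n$, the universal coefficient spectral sequence shows that $J_j^{a(n+1)}$ kills $\ena(DW\wedge W)$. Lift the unit of Lemma \ref{lem:unit} to $\ena$ and raise it to the power $p^{a(n+1)}$. As $p\in J_j$, the result is invariant modulo $J_j^{a(n+1)}$. It gives a central unit $z$ in the $E_2$--term of \eqref{eq:ss} for $DW\wedge W$. This spectral sequence is killed by $p^a$, so by the Leibniz rule $z^{p^{as_0}}$ and its inverse are permanent cycles. Since the filtration is finite, a representative $\zeta$ of $z^{p^{as_0}}$ is a unit.

The operator $\operatorname{ad}\zeta$ raises filtration, so $(\operatorname{ad}\zeta)^{s_0}=0$. Left multiplication by $\zeta$ is the sum of two commuting operators, right multiplication and $\operatorname{ad}\zeta$. By the binomial theorem, $\zeta^{p^{a+s_0}}$ is central. Its degree is positive and $O(j^\gamma)$, and a suitable power has degree in the required range.
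\end{proof}

The lemma applies to all the spectra $X(\nu^j)$ with a single value of $a$. Indeed, $X$ is killed by a power of $p$, and the kernel and cokernel of $\nu^j$ on $\ena X$ are killed by a fixed power of $J_j$. Let $\lambda_j\in[j^\gamma,Cj^\gamma]$ be the degree of the unit so obtained. The unit acts on $M(j)$ as an automorphism which commutes with all self-maps of $X(\nu^j)$. If the lengths of a graded group $L$ are finite and periodic, write $\mu(L)$ for their mean.

The octahedral axiom gives cofiber sequences
\begin{gather*}
\Sigma^{|\nu|}X(\nu^{j-1})\to X(\nu^j)\xrightarrow{\ \alpha\ }X(\nu),\\
\Sigma^{(j-1)|\nu|}X(\nu)\xrightarrow{\ \beta\ }X(\nu^j)\to X(\nu^{j-1}).
\end{gather*}
Let $\cZ_j=\operatorname{im}\alpha_*$ and $\cB_j=\ker\beta_*$, both regarded as subgroups of $M(1)$. Then $\cB_j$ is the image of $\ker(\nu^{j-1})\subset M$, and $\cZ_j$ consists of the classes whose boundary lies in $\nu^{j-1}M$. With $T$ the $\nu$--power torsion of $M$, we have
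\begin{equation}\label{eq:infty}
\bigcup_j\cB_j=(T+\nu M)/\nu M\ \subset\ M/\nu M=\bigcap_j\cZ_j.
\end{equation}

\begin{lem}\label{lem:bock}
The group $\cZ_j/\cB_j$ is nonzero and has period $\lambda_j$, and
\[
\mu(M(r))=\sum_{j=1}^r\mu(\cZ_j/\cB_j).
\]
\end{lem}

\begin{proof}
Up to a shift, $\cZ_j/\cB_j$ is the image of the self-map $\beta\alpha$ on $M(j)$, so it has period $\lambda_j$. If it were zero, we would have $M=\ker(\nu^{j-1})+\nu M$, whence $\nu^{j-1}M=\bigcap_i\nu^iM=0$ and $\ehg\wedge\nu^{-1}X\simeq*$. As $E_n$ is an $\ehg$--module, this would give $\nu^{-1}\ena X=0$, which is false because $X$ has type $n-1$.

Let $\ell$ denote total length in degrees between $-i$ and $i$. Up to errors bounded independently of $i$, the two cofiber sequences give
\[
\ell M(j)-\ell M(j-1)=2\ell\cZ_j-\ell M(1),\qquad \ell M(j)-\ell M(j-1)=\ell M(1)-2\ell\cB_j.
\]
Add these equations, divide by $4i$, and let $i\to\infty$. We obtain $\mu(M(j))-\mu(M(j-1))=\mu(\cZ_j/\cB_j)$.
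\end{proof}

The lemma implies that $\mu(M(r))\ge\sum_{j\le r}1/\lambda_j$. Together with Proposition \ref{prop:upper}, this determines the order of growth.

\begin{thm}\label{thm:growth}
Let $G$ be any closed subgroup of $G_n$. There are positive constants $C_1$ and $C_2$ such that, for all $r\ge1$,
\[
C_1f(r)\le\mu\bigl(\pi_*(\ehg\wedge X(\nu^r))\bigr)\le\max_i\,\len\pi_i(\ehg\wedge X(\nu^r))\le C_2f(r).
\]
Here $f(r)$ is of order $r^{1-d/(n-1)}$ if $d<n-1$, and of order $\log r$ if $d\ge n-1$.
\end{thm}

\begin{remark}
In the example of \cite[Theorem 3.8]{D1} we have $d=n-1=1$. There the cyclic summands of length about $p^i$ occur with density about $p^{-i}$, which exhibits the logarithmic growth directly.
\end{remark}

\section{Finite rank and finite type}\label{s5}

\begin{thm}\label{thm:main}
Let $p$ be any prime, let $n\ge2$, and let $G$ be any closed subgroup of $G_n$. Let $X$ be a finite spectrum of type $n-1$ with $v_{n-1}$ self-map $\nu$. Then $\pi_*(\ehg\wedge X)$ is essentially of finite rank if and only if $G/(G\cap\Z_p^\times)$ is infinite. In particular, the property does not depend on $X$ or $\nu$.
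\end{thm}

\begin{proof}
Let $L=M/(T+\nu M)$; this is the reduction of $M/\overline T$ modulo $\nu$. We claim that $M/\overline T$ is finitely generated if and only if $L$ has finite total length. One direction is clear. Conversely, if $L$ is finite, then $M/\overline T$ vanishes below the lowest degree of $L$, because it is $\nu$--adically separated. By induction on the degree, it is generated by lifts of the homogeneous elements of $L$.

Suppose that $d>0$, so that $0<\gamma\le1$. Fix a finite set of degrees, and let $\rho$ be the total length of $L$ in those degrees. Since $\lambda_j\to\infty$, these degrees are distinct modulo $\lambda_j$ for all $j\ge j_0$, say. By \eqref{eq:infty}, $L$ is a subquotient of $\cZ_j/\cB_j$. So $\mu(\cZ_j/\cB_j)\ge\rho/\lambda_j\ge\rho/(Cj^\gamma)$ for $j\ge j_0$. Lemma \ref{lem:bock} and Theorem \ref{thm:growth} give
\[
\frac\rho C\sum_{j=j_0}^rj^{-\gamma}\le\mu(M(r))\le C_2\sum_{j=1}^rj^{-\gamma}.
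\]
The series diverges, so $\rho\le CC_2$. This bound does not depend on the chosen degrees, and hence $L$ is finite.

Suppose now that $d=0$. The $\lambda_j$ are then bounded, so the groups $\cZ_j/\cB_j$ have a common period. Their lengths in each degree do not increase with $j$, so $\cZ_j$ and $\cB_j$ are eventually constant. By \eqref{eq:infty} and Lemma \ref{lem:bock}, $L$ is nonzero and periodic, and therefore infinite.
\end{proof}

The approach to the finite type conjecture proposed in \cite{D1} begins with a subgroup whose homotopy fixed points are of finite type. Such a subgroup cannot be small.

\begin{prop}\label{prop:notft}
If $d<n-1$, then $\pi_i(\ehg\wedge X)$ is infinite for some $i$.
\end{prop}

\begin{proof}
Suppose first that the $\cB_j$ are eventually constant. Then $T=\ker(\nu^j)+\nu T$ for some $j$, so $\nu^jT=\bigcap_i\nu^iT=0$. It follows that the $\cZ_j$ are eventually constant too, and that $M/(T+\nu M)$ is nonzero and periodic. Since $\nu$ is injective on $M/T$, the latter is infinite in some degree.

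Otherwise $\cB_{j+1}\ne\cB_j$ for infinitely many $j$. Lemma \ref{lem:period}, applied to $X(\nu)\vee X(\nu^j)\vee X(\nu^{j+1})$, shows that $\cB_{j+1}/\cB_j$ has a period which is $O(j^\gamma)$. So for these $j$ there is a $y\in M$, of nonpositive degree $O(j^\gamma)$, with $\nu^jy=0\ne\nu^{j-1}y$. Multiply $y$ by the power of $\nu$ which brings its degree into $[0,|\nu|)$. The product has $\nu$--torsion order $j-O(j^\gamma)$, which tends to infinity because $\gamma<1$. Hence $M$ is infinite in one of these degrees.
\end{proof}

Finally, we consider invertible spectra. Barthel, Schlank, Stapleton and Weinstein \cite{BSSW} have shown that for odd $p$ the group of invertible Morava modules is topologically generated by the suspension and the determinant. The hypothesis of the following corollary is therefore automatic when $p$ is odd.

\begin{cor}\label{cor:pic}
Let $P$ be an invertible $K(n)$--local spectrum whose Morava module lies in the closed subgroup generated by the suspension and the determinant. If $d>0$, then $\pi_*L_{K(n)}(\ehg\wedge P\wedge X)$ is essentially of finite rank.
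\end{cor}

\begin{proof}
The spectrum in question is the homotopy limit of the $\ehg\wedge P\wedge X(\nu^r)$ \cite[Lemma 4.2]{D1}, and each $P\wedge X(\nu^r)$ is finite of type $n$ \cite[Theorem 8.5]{HS}. Modulo $J_r$, the Morava module of $P$ is a suspension of a power of the determinant. The determinant is trivial modulo $p$ on $G\cap(1+p\OO)$. So Theorem \ref{thm:alg} for this subgroup, together with \eqref{eq:HS}, gives the estimate of that theorem for the twisted coefficients. The proof of Proposition \ref{prop:upper} then applies to $P\wedge X(\nu^r)$. The units of Lemma \ref{lem:period} act on $\pi_*(\ehg\wedge P\wedge X(\nu^j))$ and commute with the self-maps of $X(\nu^j)$, so the periodicity and the formula of Lemma \ref{lem:bock} also remain valid. These are the only facts used in the case $d>0$ of Theorem \ref{thm:main}.
\end{proof}

In particular, the invertible spectra of Hovey and Strickland \cite[Theorem 15.1]{HS}, whose homotopy is not of finite type, have mod $p$ homotopy which is essentially of finite rank.

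\end{document}
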